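\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Explicit Latin squares without large empty boxes]
{Explicit Latin squares and triple systems without large empty boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in deterministic polynomial time, a Latin square of every
large order $n$ whose empty boxes have volume at most $n^{12/5+o(1)}$.
Linial and Luria asked for explicit Latin squares without large empty
boxes. The best previous bound was $O(n^{8/3})$, obtained from Gowers's
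quasirandom groups. We also construct partial Steiner triple systems with
independence number at most $n^{4/5+o(1)}$, where the previous explicit
bound was $O(n^{0.9228})$. The triples are defined on a space of polynomials
over a finite field, and they are counted by character sums.
\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a Latin square of order $n$, and let $A$, $B$, $C$ be sets of
rows, columns and symbols. The box $A\times B\times C$ is called empty if
$L(a,b)\notin C$ for all $a\in A$ and $b\in B$. Its volume is $|A||B||C|$.
Having no large empty box is the analogue, for Latin squares, of the
property of an expander graph that any two large sets are joined by an edge.
Every Latin square has an empty box of volume $\Omega(n^2)$. Linial and
Luria \cite{LL16} proved by probabilistic arguments that this order is
attained, and that a random Latin square attains it up to a factor
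$O(\log^2n)$; see also Kwan and Sudakov \cite{KS18}. Linial and Luria asked
for an explicit construction of Latin squares without large empty boxes.
The best explicit examples known to us are the multiplication tables of the
groups $\PSL_2(\F_q)$, for which Gowers \cite{Go08} proved the bound
$O(n^{8/3})$. By a theorem of Kedlaya \cite{Ke97}, every group table has an
empty box of volume $\Omega(n^{33/14})$.

There is a parallel question for partial Steiner triple systems, also called
$(n,3,2)$-designs. These are families of triples on $n$ points in which
every pair lies in at most one triple. A set of points is independent if it
contains no triple. The least possible independence number has order
$\sqrt{n\log n}$ by the work of Phelps and R\"odl \cite{PR86}, extended to
general designs by R\"odl and \v{S}i\v{n}ajov\'a \cite{RS94}. Their systems
are random. Explicit systems are needed for extracting randomness from
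adversarial sources, and for this purpose Chattopadhyay, Goodman, Goyal and
Li \cite{CGGL20} deduced the bound $O(n^{0.9228})$ from the cap set theorem
\cite{EG17}. Explicit designs with larger blocks are treated in \cite{CG20}
and \cite{LM21}.

We improve both explicit bounds with one construction. As in \cite{LM21},
explicit means produced by a deterministic algorithm in time polynomial in
$n$. A box $A\times B\times C$ is empty in a triple system if the system has
no triple $\{a,b,c\}$ with $a\in A$, $b\in B$ and $c\in C$. The three sets
may overlap.
\medskip

\noindent{\bf Main Theorem.} {\it There is a deterministic algorithm which,
given a sufficiently large integer $n$, produces the following in time
$n^{O(1)}$.}

(a) {\it A partial Steiner triple system on $n$ points whose empty boxes
have volume at most $n^{12/5+o(1)}$. In particular, its independence number
is at most $n^{4/5+o(1)}$.}

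(b) {\it A Latin square of order $n$ whose empty boxes have volume at most
$n^{12/5+o(1)}$.}

{\it Each factor $n^{o(1)}$ is at most $\exp(O(\sqrt{\log n\log\log n}))$.}
\medskip

The theorem does not reach the optimal exponents $2$ and $1/2$, and
attaining them explicitly remains open. It concerns empty boxes only, and
gives no upper bound on the number of entries in a box.

Our points form a vector space $V$. We take a subspace $Z$ of index $N$ and
use triples whose sum is a prescribed function of their images in $V/Z$.
Under the characters of $Z$, the number of triples in a box splits into
trilinear forms on $V/Z$. For a suitable function, the forms which make up
the error term have norm at most about $N^{1/4}$. This estimate is most
effective when $N$ is about the size of the smallest side of the box and all
three sides are spread evenly over $V/Z$. No single subspace serves all
boxes. However, if $V$ is a space of polynomials, a theorem of Kalev and
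Ta-Shma \cite{KT22} shows that we may take for $Z$ the polynomials vanishing
to a suitable order at some point. The use of such spreading maps to go
beyond an eigenvalue bound is due, for graphs, to Wigderson and Zuckerman
\cite{WZ99}.

The systems attached to different subspaces must then be merged so that no
pair is covered twice. The main new observation is that all these subspaces
are totally isotropic for the same symmetric bilinear forms, the classical
apolarity pairings. We assign a pair $\{a,b\}$ to at most one system
according to the values of the associated quadratic forms at $a+b$. Because
of isotropy, this rule is compatible with the decomposition under the
characters of $Z$.

Section 2 collects the facts about polynomials that we need. The function
prescribing the sum of a triple, which we call the twist, is chosen in
section 3. The triple systems are defined and analyzed in section 4, and
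they are completed to Latin squares in section 5.

Throughout, $m\ge49$ is an odd integer, $\rho=(6m^2)^m$, and $q$ is a prime
with $q\ge6m^2\rho$. We write $\F=\F_q$ and $\psi(x)=e^{2\pi ix/q}$. Norms
of functions are $\ell^2$-norms for counting measure, and norms of matrices
are operator norms.

\bigskip

\section{Polynomials over $\F_q$}

Put $D=m-1$, and let $V$ be the space of polynomials in $\F[X]$ of degree at
most $D$. It has $n_0=q^m$ elements. Since $q>D$, Taylor's formula holds in
$V$. Thus, for $y\in\F$ and $1\le r\le D$, the subspace
\[
Z_{y,r}=\{f\in V: f(y)=f'(y)=\dots=f^{(r-1)}(y)=0\}
\]
has codimension $r$.

For $0\le k\le14$ and $f,g\in V$, define the apolarity pairing
\[
\Theta_k(f,g)=\sum_{i=0}^{D+2k}(-1)^if^{(i)}g^{(D+2k-i)}.
\]
The derivative of this polynomial telescopes to
$fg^{(D+2k+1)}+f^{(D+2k+1)}g=0$. Its degree is less than $q$, so it is a
constant. As $D+2k$ is even, $\Theta_k$ is a symmetric bilinear form on $V$.
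For $\mu=(\mu(0),\dots,\mu(14))\in\F^{15}$, put
$\Theta_\mu=\sum_k\mu(k)\Theta_k$.

Set $r_0=D/2+15$. If $r\ge r_0$, then in each term of $\Theta_k(f,g)$ one of
the two derivatives has order less than $r$. Evaluating at $y$, we see that
$\Theta_k(f,g)=0$ for $f,g\in Z_{y,r}$.

Evaluation at $0$ shows that $\Theta_0(X^i,X^j)$ equals $(-1)^ii!\,j!$ if
$i+j=D$, and is zero otherwise. Hence $\Theta_0$ is nondegenerate. Moreover,
\[
\Theta_\mu(f,g)=\Theta_0\Big(f,\sum_k\mu(k)g^{(2k)}\Big).
\]
Let $\mu\ne0$, and let $k$ be the least index with $\mu(k)\ne0$. If
$\deg g\ge2k$, the second argument on the right is a nonzero polynomial, of
degree $\deg g-2k$. So the radical of $\Theta_\mu$ consists of polynomials
of degree less than $2k\le28$. These computations give

\begin{prop}\label{forms}
\begin{itemize}
\item[(1)] For $\mu\in\F^{15}$, $y\in\F$ and $r_0\le r\le D$, the form
$\Theta_\mu$ vanishes on $Z_{y,r}\times Z_{y,r}$.
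\item[(2)] For $\mu\ne0$, the radical of $\Theta_\mu$ has dimension at most
$28$.
\end{itemize}
\end{prop}

The next proposition is a form of the theorem of Kalev and Ta-Shma
\cite{KT22} on the expansion of multiplicity codes, which builds on
\cite{GUV09} and \cite{Ko15}. The argument is theirs. We include it in order
to have the exact statement used below.

\begin{prop}\label{spread}
Let $1\le r\le D$, and let $A_1,A_2,A_3$ be nonempty subsets of $V$. There
are $y\in\F$ and subsets $A_i'\subset A_i$ with $|A_i'|\ge|A_i|/2$ such that
\[
\frac{|A_i'\cap(f+Z_{y,r})|}{|A_i'|}\le\frac{6\rho}{\min(|A_i|,q^r)}
\qquad\text{for all $f\in V$ and $i=1,2,3$.}
\]
\end{prop}

\begin{proof}
Let $s=\lfloor q^r/\rho\rfloor\ge q^r/(2\rho)$, and consider first a nonempty
set $\cF\subset V$ with $|\cF|\le s$. There are at most $q^{r+1}/\rho$ points
\[
J_y(f)=(y,f(y),f'(y),\dots,f^{(r-1)}(y)),\qquad y\in\F,\ f\in\cF.
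\]
Put $d=\lfloor q/(6m^2)\rfloor$. Since $r+1\le m$, we have
$(d+1)^{r+1}>q^{r+1}/\rho$. Hence some nonzero polynomial
$\Phi_0(X,Y_0,\dots,Y_{r-1})$, of degree at most $d$ in each variable,
vanishes at all these points. As long as $\Phi_j$ involves one of the
variables $Y_e$, let $\Phi_{j+1}$ be its partial derivative with respect to
the one of largest index. Since $d<q$, all the $\Phi_j$ are nonzero. The
last one is a polynomial in $X$ alone.

For $f\in\cF$, write $\Phi_j[f]=\Phi_j(X,f,f',\dots,f^{(r-1)})\in\F[X]$.
Its degree is at most $d(1+rD)\le q/6$. In particular $\Phi_0[f]=0$. Let
$j(f)\ge1$ be the least $j$ with $\Phi_j[f]\ne0$, and call $y$ good for $f$
if $\Phi_{j(f)}[f](y)\ne0$. All but at most $q/6$ values of $y$ are good for
$f$.

Suppose that $y$ is good for $f,g\in\cF$ and that $J_y(f)=J_y(g)$. We claim
that $f=g$. Both $j(f)$ and $j(g)$ equal the least $j$ with
$\Phi_j(J_y(f))\ne0$. For this $j$, write
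$\Phi_j=\partial\Phi_{j-1}/\partial Y_e$ as in its definition.
Differentiating the identity $\Phi_{j-1}[f]=0$ a total of $l\ge1$ times
gives
\[
\Phi_j[f]\,f^{(e+l)}+G_l(X,f,f',\dots,f^{(e+l-1)})=0,
\]
where the polynomial $G_l$ depends only on $\Phi_{j-1}$ and $l$. The same
identity holds for $g$. By induction on $l$, all derivatives of $f$ and $g$
agree at $y$, and the claim follows.

Now divide each $A_i$ into $\lceil|A_i|/s\rceil$ sets of size at most $s$,
and apply the above to each of them. Let $A_i'$ consist of the elements of
$A_i$ for which $y$ is good. The average over $y$ of
$\sum_i|A_i\smallsetminus A_i'|/|A_i|$ is at most $1/2$, so for some $y$ we
have $|A_i'|\ge|A_i|/2$ for all $i$. By the claim, a coset of $Z_{y,r}$
contains at most $\lceil|A_i|/s\rceil$ elements of $A_i'$. The proportion in
question is therefore at most $2/|A_i|+4\rho/q^r$.
\end{proof}

\bigskip

\section{The twists}

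A \emph{type} is a quadruple $\sigma=(r,y,t,\tau)$ with $r_0\le r\le D$ and
$y,t,\tau\in\F$. We regard it as an element of $\F^4$. To a type we attach
\[
Z=Z_{y,r},\qquad U=V/Z,\qquad w=\tau(1+tX+t^2X^2+\dots+t^DX^D).
\]
Let $\pi:V\to U$ be the projection, and put $N=|U|=q^r$ and $K=|Z|$. Then
$NK=n_0$ and $K\le N$. Order $U$ lexicographically by
$(f(y),\dots,f^{(r-1)}(y))$, and set
\[
T=\{u=(u_1,u_2,u_3)\in U^3: u_1+u_2+u_3=\pi(w),\ u_1<u_2<u_3\}.
\]
Denote by $Z^*$ the dual space of $Z$. For
$\bmu=(\mu_1,\mu_2,\mu_3)\in(\F^{15})^3$ and $u\in U^3$, define
$\ell_{\bmu,u}\in Z^*$ by
\begin{equation}\label{ell}
\ell_{\bmu,u}(z)=2\sum_{i=1}^3\Theta_{\mu_i}(w-a_i,z),
\qquad\text{where $\pi(a_i)=u_i$.}
\end{equation}
By Proposition \ref{forms}(1), this does not depend on the choice of the
$a_i$.

Fix a type. We look for a function $\Gamma:T\to Z$, the twist, for which the
trilinear forms
\[
\Lambda_{\bmu,\lambda}(g_1,g_2,g_3)=
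\sum_{\substack{u\in T\\ \ell_{\bmu,u}\ne\lambda}}
\psi\big((\ell_{\bmu,u}-\lambda)(\Gamma(u))\big)\,g_1(u_1)g_2(u_2)g_3(u_3)
\]
on functions $g_i:U\to\mathbb C$ are small for all $\bmu$ and all
$\lambda\in Z^*$.

We first reduce this to a question about matrices, by the Cauchy--Schwarz
argument used to bound random tensors of order three (see, for instance,
\cite{BM16}). Fix $\bmu$ and $\lambda$. Let $\kappa(u_1,u_2)$ be the
coefficient in $\Lambda_{\bmu,\lambda}$ of the triple
$(u_1,u_2,\pi(w)-u_1-u_2)$, taken to be zero if this triple does not occur.
For $h\in U$, let $M_{\bmu,\lambda,h}$ be the $N\times N$ matrix with entries
\[
M_{\bmu,\lambda,h}(u_1,u_2)=\kappa(u_1,u_2)\,\overline{\kappa(u_1+h,u_2-h)}.
\]
Write $\Delta_hg(x)=g(x)\overline{g(x+h)}$, so that
$\sum_h\|\Delta_hg\|^2=\|g\|^4$. The Cauchy--Schwarz inequality in $u_3$
gives
\[
|\Lambda_{\bmu,\lambda}(g_1,g_2,g_3)|^2\le\|g_3\|^2
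\sum_{h}\sum_{u_1,u_2}M_{\bmu,\lambda,h}(u_1,u_2)\,
\Delta_hg_1(u_1)\,\Delta_{-h}g_2(u_2).
\]
The inner sum is at most $\|g_1\|^2\|g_2\|^2$ for $h=0$. For $h\ne0$ its
absolute value is at most
$\|M_{\bmu,\lambda,h}\|\,\|\Delta_hg_1\|\,\|\Delta_{-h}g_2\|$. Applying the
Cauchy--Schwarz inequality in $h$, we obtain
\begin{equation}\label{cs}
|\Lambda_{\bmu,\lambda}(g_1,g_2,g_3)|^2\le
\Big(1+\max_{h\ne0}\|M_{\bmu,\lambda,h}\|\Big)\|g_1\|^2\|g_2\|^2\|g_3\|^2.
\end{equation}

Identify $U$ linearly with the field of $N$ elements, which can be
constructed by exhaustive search, and fix a linear surjection
$\varphi:U\to Z$. Let $\cG$ be the family of maps
$x\mapsto\varphi(\alpha x+\beta)$, indexed by $(\alpha,\beta)\in U^2$. The
values of a random member of $\cG$ at two distinct points are independent
and uniform on $Z$. We shall choose $\gamma_x\in\cG$ for each $x\in U$ and
put
\[
\Gamma(u_1,u_2,u_3)=\gamma_{u_3}(u_1).
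\]

Let $j$ run over the triples $(\bmu,\lambda,h)$ with $h\ne0$. There are at
most $q^{45}n_0$ of them. Write $M_j=\sum_{x\in U}M_{j,x}$, where $M_{j,x}$
retains the entries with $u_1+u_2=\pi(w)-x$. The matrix $M_{j,x}$ depends
only on the choice of $\gamma_x$. It has at most one nonzero entry in each
row and column, so $\|M_{j,x}\|\le1$. Each of its entries either vanishes
for every $\gamma_x$, or has the form
$\chi(\gamma_x(u_1))\chi'(\gamma_x(u_1+h))$ with fixed nontrivial characters
$\chi,\chi'$ of $Z$. Hence the average of $M_{j,x}$ over $\gamma_x\in\cG$ is
zero.

We now choose the $\gamma_x$ by the method of Wigderson and Xiao \cite{WX08}
for derandomizing the matrix inequality of Ahlswede and Winter \cite{AW02}.
Put
\[
W_{j,x}=\frac1{\sqrt N}
\begin{pmatrix}0&M_{j,x}\\M_{j,x}^*&0\end{pmatrix}.
\]
Since $e^s\le1+s+s^2$ for $|s|\le1$, the average of $\exp(W_{j,x})$ over
$\gamma_x$ is at most $(1+1/N)I$ in the order of Hermitian matrices. Suppose
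that $\gamma_x$ has been chosen for all $x$ in a subset $U'$ of $U$, and let
\[
\Psi(U')=\sum_j\tr\exp\Big(\sum_{x\in U'}W_{j,x}\Big).
\]
The Golden--Thompson inequality states that
$\tr e^{S+W}\le\tr(e^Se^W)$ for Hermitian $S$ and $W$
(see \cite[Chapter IX]{Bh97}). It shows that, for $x\notin U'$, the average
of $\Psi(U'\cup\{x\})$ over $\gamma_x$ is at most $(1+1/N)\Psi(U')$.

Compute the $N^2$ candidate values of $\Psi(U'\cup\{x\})$ with relative
error at most $1/(10N)$, and select a $\gamma_x$ giving the smallest
computed value. Then $\Psi(U'\cup\{x\})\le(1+2/N)\Psi(U')$. This step takes
time $n_0^{O(1)}$. Indeed, $q^{45}\le n_0$, and the matrices to be
exponentiated have size $2N$ and norm at most $\sqrt N$, so their Taylor
series give the required precision with polynomially many terms and digits.

Initially $\Psi(\emptyset)\le2Nq^{45}n_0$. After $N$ steps we have
$\Psi(U)\le2e^2q^{45}n_0^2\le q^{2m+46}$. The largest eigenvalue of
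$\sum_xW_{j,x}$ is $\|M_j\|/\sqrt N$, and therefore
\[
\|M_j\|\le(2m+46)(\log q)\sqrt N\le q\sqrt N-1
\]
for every $j$. Together with (\ref{cs}), this yields

\begin{prop}\label{twist}
For each type one can compute, deterministically and in time $n_0^{O(1)}$, a
function $\Gamma:T\to Z$ such that
\[
|\Lambda_{\bmu,\lambda}(g_1,g_2,g_3)|\le
q^{1/2}N^{1/4}\|g_1\|\,\|g_2\|\,\|g_3\|
\]
for all $\bmu\in(\F^{15})^3$, all $\lambda\in Z^*$ and all
$g_1,g_2,g_3:U\to\mathbb C$.
\end{prop}

\bigskip

\section{The triple systems}

For each type, fix a twist $\Gamma$ as in Proposition \ref{twist}. Define
$Q:V\to\F^{15}$ by $Q(v)=(\Theta_k(v,v))_{0\le k\le14}$, so that
$\mu\cdot Q(v)=\Theta_\mu(v,v)$. Divide the coordinates of $\F^{15}$ into
three blocks of five, indexed modulo $3$. For a type $\sigma\in\F^4$ and
$i\in\{1,2,3\}$, put
\[
S_{\sigma,i}=\{(x_1,x_2,x_3)\in(\F^5)^3:
x_{i+1}=(\sigma,0),\ x_{i+2}=(\sigma,1)\}.
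\]
These affine subspaces have codimension $10$, and they are pairwise
disjoint. For equal $i$ this is clear. The sets $S_{\sigma,i}$ and
$S_{\sigma',i+1}$ are separated by the last coordinate of block $i+2$.

Call $(a_1,a_2,a_3)\in V^3$ a \emph{triple of type $\sigma$} if
\begin{itemize}
\item[(i)] $u=(\pi(a_1),\pi(a_2),\pi(a_3))$ lies in $T$;
\item[(ii)] $a_1+a_2+a_3=w+\Gamma(u)$;
\item[(iii)] $Q(a_{i+1}+a_{i+2})\in S_{\sigma,i}$ for $i=1,2,3$.
\end{itemize}
By (i), the three points are distinct. Let $\cH$ be the family of sets
$\{a_1,a_2,a_3\}$ arising from the triples of all types. There are at most
$mq^3$ types, so $\cH$ can be listed in time $n_0^{O(1)}$.

Suppose that two distinct points $a,b$ occur in a triple of type $\sigma$,
whose remaining point is $a_i$. Then $Q(a+b)$ determines $\sigma$ and $i$,
by (iii). By (i), the triple $u$ is the increasing arrangement of $\pi(a)$,
$\pi(b)$ and $\pi(w-a-b)$. Finally, (ii) determines $a_i$. So every pair
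lies in at most one member of $\cH$.

The system is also sparse. Let $L_i\subset\F^{15}$ be the subspace of
vectors whose $i$th block is zero, and pick $s_i\in S_{\sigma,i}$. Then
\begin{equation}\label{detect}
1_{S_{\sigma,i}}(Q(v))=q^{-10}\sum_{\mu\in L_i}
\psi\big(\Theta_\mu(v,v)-\mu\cdot s_i\big).
\end{equation}
For $\mu\ne0$, the form $\Theta_\mu$ has rank at least $m-28\ge20$, so the
Gauss sum $\sum_v\psi(\Theta_\mu(v,v))$ has absolute value at most
$n_0q^{-10}$. Hence $|Q^{-1}(S_{\sigma,i})|\le2n_0q^{-10}$. Summing over the
at most $3mq^3$ pairs $(\sigma,i)$, we arrive at

\begin{prop}\label{linear}
The family $\cH$ is a partial Steiner triple system on $V$. Each point
shares a triple with at most $n_0/q^2$ other points.
\end{prop}

The main estimate of the paper is the following.

\begin{thm}\label{hit}
Let $A,B,C\subset V$ satisfy $|A|\le|B|\le|C|$ and
\[
|A||B|^2|C|^2\ge q^{240}n_0^4,\qquad |A||B||C|\ge q^{240}n_0^{9/4}.
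\]
Then the box $A\times B\times C$ is not empty in $\cH$.
\end{thm}

\begin{proof}
We select a type adapted to the box, and then count triples of that type.
\medskip

\noindent{\bf Step 1.} {\it The choice of $r$.} Put
\[
r=\max(r_0,\lfloor\log_q|A|\rfloor-100),\qquad N=q^r,\qquad
N_A=\min(|A|,N).
\]
Then $r_0\le r\le D$. We claim that
\begin{equation}\label{sizes}
N_A|B|\ge q^{96}N^2\qquad\text{and}\qquad
N_A|B||C|\ge q^{68}N^{1/2}n_0^2.
\end{equation}
If $|A|\ge q^{r_0+100}$, then $q^{100}N\le|A|<q^{101}N$ and $N_A=N$. The
first inequality follows from $|B|\ge|A|$, and the second from
$N|B|^2|C|^2\ge q^{139}n_0^4$. If $|A|<q^{r_0+100}$, then $r=r_0$, so
$N^2=q^{29}n_0$ and $N_A\ge q^{-100}|A|$. In this case
$N_A|B||C|\ge q^{140}n_0^{9/4}$, which implies both inequalities because
$|C|\le n_0$. Note that (\ref{sizes}) gives $|C|\ge|B|\ge N$.
\medskip

\noindent{\bf Step 2.} {\it The choice of $y$, $t$ and $\tau$.} Apply
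Proposition \ref{spread} to $A,B,C$. This fixes $y$, and with it $Z$ and
$U$. Let $p_A,p_B,p_C$ be the uniform probability distributions on the three
subsets which it provides, and let $\bar p_A,\bar p_B,\bar p_C$ be their
images on $U$. Then
\begin{equation}\label{bounds}
\bar p_A\le\frac q{N_A},\quad
\bar p_B,\bar p_C\le\frac{6\rho}N\le\frac qN,\quad
\|p_B\|^2\le\frac2{|B|},\quad \|p_C\|^2\le\frac2{|C|}.
\end{equation}
For a linear form $\xi$ on $V$, write $\hat p(\xi)=\sum_ap(a)\psi(\xi(a))$.
By Fourier inversion on $U$,
\begin{multline}\label{base}
\sum_{x_1+x_2+x_3=\pi(w)}\bar p_A(x_1)\bar p_B(x_2)\bar p_C(x_3)\\
=\frac1N\sum_{\xi|_Z=0}\hat p_A(\xi)\hat p_B(\xi)\hat p_C(\xi)\psi(-\xi(w)).
\end{multline}
The vectors $w$ form a small-bias family in the sense of \cite{AGHP92}.
Indeed, for $\xi\ne0$, the average of $\psi(-\xi(w))$ over $(t,\tau)$ is the
proportion of $t\in\F$ with $\sum_i\xi(X^i)t^i=0$, which is at most $m/q$.
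Also $|\hat p_A|\le1$, and Parseval's identity gives
\[
\sum_{\xi|_Z=0}|\hat p_B(\xi)\hat p_C(\xi)|
\le N\|\bar p_B\|\,\|\bar p_C\|\le6\rho.
\]
So the average of (\ref{base}) over $(t,\tau)$ is at least
$(1-6\rho m/q)/N\ge1/(2N)$. Fix $t$ and $\tau$ for which (\ref{base}) is at
least $1/(2N)$. This completes the choice of the type $\sigma$.

For each $x_1$, at most three terms on the left of (\ref{base}) have two
equal coordinates, since $q$ is odd. Such terms contribute at most
$3q^2/N^2\le1/(4N)$ in all. One of the six orders of $x_1,x_2,x_3$ accounts
for at least a sixth of the rest. Hence there is an arrangement
$(p_1,p_2,p_3)$ of $(p_A,p_B,p_C)$ with
\begin{equation}\label{main}
\sum_{u\in T}\bar p_1(u_1)\bar p_2(u_2)\bar p_3(u_3)\ge\frac1{24N}.
\end{equation}
\medskip

\noindent{\bf Step 3.} {\it The character expansion.} Let $E$ be the sum of
$p_1(a_1)p_2(a_2)p_3(a_3)$ over all triples of type $\sigma$. It suffices to
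prove that $E>0$. Detecting condition (iii) by (\ref{detect}), we get
\begin{equation}\label{expand}
q^{30}E=\sum_{\bmu\in L_1\times L_2\times L_3}
\psi\Big(-\sum_i\mu_i\cdot s_i\Big)E_{\bmu},
\end{equation}
where $E_{\bmu}$ is the sum of
$\prod_ip_i(a_i)\psi(\mu_i\cdot Q(a_{i+1}+a_{i+2}))$ over the triples
satisfying (i) and (ii).

Fix $\bmu$. For a triple satisfying (i), the element $z=a_1+a_2+a_3-w$ lies
in $Z$, and $a_{i+1}+a_{i+2}=w-a_i+z$. Proposition \ref{forms}(1) gives
\[
\mu_i\cdot Q(a_{i+1}+a_{i+2})=
\Theta_{\mu_i}(w-a_i,w-a_i)+2\Theta_{\mu_i}(w-a_i,z).
\]
Put $F_i(a)=p_i(a)\psi(\Theta_{\mu_i}(w-a,w-a))$. In view of (\ref{ell}),
\[
E_{\bmu}=\sum_{u\in T}\psi\big(\ell_{\bmu,u}(\Gamma(u))\big)
\sum_{\substack{\pi(a_i)=u_i\ (i=1,2,3)\\ a_1+a_2+a_3=w+\Gamma(u)}}
F_1(a_1)F_2(a_2)F_3(a_3).
\]
Extend each $\lambda\in Z^*$ to $V$ by zero on a fixed complement of $Z$,
and define functions $F_{i,\lambda}$ on $U$ by
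\[
F_{i,\lambda}(x)=\sum_{\pi(a)=x}F_i(a)\psi(\lambda(a)).
\]
The triangle inequality and Parseval's identity on each coset of $Z$ give
\begin{equation}\label{parseval}
|F_{i,\lambda}(x)|\le\bar p_i(x),\qquad
\sum_{\lambda\in Z^*}\|F_{i,\lambda}\|^2=K\|p_i\|^2.
\end{equation}
The indicator of the condition $z=\Gamma(u)$ is
$K^{-1}\sum_\lambda\psi(\lambda(z-\Gamma(u)))$. Inserting it and separating
the terms with $\lambda=\ell_{\bmu,u}$, we obtain
$KE_{\bmu}=P_{\bmu}+R_{\bmu}$, where
\begin{align*}
P_{\bmu}&=\sum_{u\in T}\psi(-\ell_{\bmu,u}(w))
\prod_{i=1}^3F_{i,\ell_{\bmu,u}}(u_i),\\
R_{\bmu}&=\sum_{\lambda\in Z^*}\psi(-\lambda(w))\,
\Lambda_{\bmu,\lambda}(F_{1,\lambda},F_{2,\lambda},F_{3,\lambda}).
\end{align*}
The term $P_{\mathbf 0}$ is the left side of (\ref{main}). We show that all
the other terms are much smaller.
\medskip

\noindent{\bf Step 4.} {\it The sums $R_{\bmu}$.} From now on, $i$ denotes
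the position of $p_A$ in the arrangement $(p_1,p_2,p_3)$. By (\ref{bounds})
and (\ref{parseval}), we have
$\|F_{i,\lambda}\|^2\le\|\bar p_A\|^2\le q/N_A$ for every $\lambda$. Apply
Proposition \ref{twist} to each term of $R_{\bmu}$, and then the
Cauchy--Schwarz inequality in $\lambda$ to the other two factors. This gives
\[
|R_{\bmu}|\le q^{1/2}N^{1/4}\Big(\frac q{N_A}\Big)^{1/2}
\frac{2K}{(|B||C|)^{1/2}}.
\]
Since $NK=n_0$, the second inequality in (\ref{sizes}) yields
\begin{equation}\label{R}
N|R_{\bmu}|\le\frac{2qN^{1/4}n_0}{(N_A|B||C|)^{1/2}}\le q^{-32}.
\end{equation}
\medskip

\noindent{\bf Step 5.} {\it The sums $P_{\bmu}$ with $\bmu\ne\mathbf 0$.}
As $L_1\cap L_2\cap L_3=0$, the vectors $\mu_1,\mu_2,\mu_3$ are not all
equal. Choose $j\ne i$ with $\mu_j\ne\mu_i$, and let $k$ be the remaining
position. Then $\bar p_j\le q/N$ and $\|p_k\|^2\le2/|B|$. Dropping the
condition $u_1<u_2<u_3$, we find
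\begin{equation}\label{Pfirst}
N|P_{\bmu}|\le q\sum_{u_i,u_k\in U}\bar p_A(u_i)\,
|F_{k,\ell_{\bmu,u}}(u_k)|,
\end{equation}
where $u_j=\pi(w)-u_i-u_k$. We may take $a_j=w-a_i-a_k$ in (\ref{ell}), so
that
\[
\ell_{\bmu,u}(z)=2\Theta_{\mu_j-\mu_i}(a_i,z)
+(\text{terms independent of $u_i$}).
\]
Consider the linear map $U\to Z^*$ sending $\pi(a)$ to
$2\Theta_{\mu_j-\mu_i}(a,\cdot)$. The annihilator of its image is the
intersection of $Z$ with the radical of $\Theta_{\mu_j-\mu_i}$. By
Proposition \ref{forms}(2), the image has at least $Kq^{-28}$ elements.
Therefore, for fixed $u_k$, each $\lambda\in Z^*$ equals $\ell_{\bmu,u}$ for
at most $q^{28}N/K$ values of $u_i$. Using (\ref{bounds}) and
(\ref{parseval}), we deduce
\[
\sum_{u_i,u_k}\bar p_A(u_i)\,|F_{k,\ell_{\bmu,u}}(u_k)|^2
\le\frac q{N_A}\cdot\frac{q^{28}N}K\cdot K\|p_k\|^2
\le\frac{2q^{29}N}{N_A|B|}.
\]
We also have $\sum_{u_i,u_k}\bar p_A(u_i)=N$. The Cauchy--Schwarz inequality
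in (\ref{Pfirst}) and the first inequality in (\ref{sizes}) now give
\begin{equation}\label{P}
N|P_{\bmu}|\le\frac{q^{16}N}{(N_A|B|)^{1/2}}\le q^{-32}.
\end{equation}
\medskip

The sum (\ref{expand}) has $q^{30}$ terms. By (\ref{main}), (\ref{R}) and
(\ref{P}),
\[
q^{30}NKE\ge\frac1{24}-\frac2{q^2}>0.\qedhere
\]
\end{proof}

If $|A|\le|B|\le|C|$, then $|A||B|^2|C|^2\ge(|A||B||C|)^{5/3}$. So both
hypotheses of Theorem \ref{hit} hold as soon as
$|A||B||C|\ge q^{240}n_0^{12/5}$. Since emptiness in $\cH$ does not depend
on the order of the sides, every empty box of $\cH$ has volume less than
$q^{240}n_0^{12/5}$.

It remains to pass to an arbitrary large $n$. Let $m$ be the largest odd
integer with $(6m^2)^{m(m+1)}\le n$, and let $q$ be the least prime with
$q^m\ge n$. For large $n$ we have $m\ge49$ and
$q\ge(6m^2)^{m+1}=6m^2\rho$, as required. By Bertrand's postulate,
\[
n\le n_0\le2^mn\le qn.
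\]
As $m$ has order $\sqrt{\log n/\log\log n}$, we have
$\log q=O(\sqrt{\log n\log\log n})$. Choose any $n$ points of $V$, and let
$\cH_n$ consist of the members of $\cH$ contained in this set. An empty box
of $\cH_n$ is an empty box of $\cH$, and an independent set $I$ gives the
empty box $I\times I\times I$. With Proposition \ref{linear}, we obtain part
(a) of the Main Theorem in the following form.

\begin{thm}\label{system}
For every sufficiently large $n$, the partial Steiner triple system $\cH_n$
on $n$ points can be constructed deterministically in time $n^{O(1)}$. Each
point shares a triple with at most $n/q$ other points. Every empty box has
volume less than $q^{243}n^{12/5}$, and every independent set has fewer than
$q^{81}n^{4/5}$ points. Here $q=\exp(O(\sqrt{\log n\log\log n}))$.
\end{thm}

\bigskip

\section{The Latin squares}

Index the rows, columns and symbols of an $n\times n$ array by the points of
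$\cH_n$. For each member of $\cH_n$ and each of its six orderings $(a,b,c)$,
place the symbol $c$ in the cell $(a,b)$. Since every pair lies in at most
one triple, no cell receives two symbols, and no symbol is repeated in a row
or a column. We thus obtain a partial Latin square.

A partial Latin square of order $n$ is called $\epsilon$-dense if each row,
each column and each symbol occurs in at most $\epsilon n$ filled cells. We
use the following completion theorem of Bartlett \cite{Ba13}. The running
time is established in \cite[Theorem 3.2.1]{Ba13t}.

\begin{thm}\label{complete}
Let $\epsilon<1/12$ and $\delta<(1-12\epsilon)^2/10409$. Every
$\epsilon$-dense partial Latin square of order $n$ with at most $\delta n^2$
filled cells can be completed to a Latin square, and a completion can be
constructed in $O(n^3)$ steps.
\end{thm}

By Theorem \ref{system}, our partial Latin square is $(1/q)$-dense, and so
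it has at most $n^2/q$ filled cells. Since $q>10^5$, Theorem \ref{complete}
applies with $\epsilon=\delta=10^{-5}$. A box which is empty in the
completed square is empty in $\cH_n$. This proves part (b) of the Main
Theorem.

\begin{thm}
For every sufficiently large $n$, one can construct deterministically, in
time $n^{O(1)}$, a Latin square of order $n$ in which every empty box has
volume at most
\[
n^{12/5}\exp\big(O(\sqrt{\log n\log\log n})\big).
\]
\end{thm}

\begin{remark}
The exponent $12/5$ comes from the factor $N^{1/4}$ in Proposition
\ref{twist}. For a box with three sides of size about $N$, the relative
error in (\ref{R}) is $nN^{-5/4}$ up to a power of $q$, and this is small
once $N$ exceeds $n^{4/5+o(1)}$. The exponent is slightly larger than
Kedlaya's lower bound $33/14$ for group tables. We do not know an explicit
family which goes below that bound.
\end{remark}

\end{document}
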